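\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\title{Zig-Zag Numberlink on Solid Grid Graphs:\\
A Boundary-Layer Characterization and a Constructive\\
Algorithm for Any Fixed Number of Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zig-Zag Numberlink asks for a partition of a board into $k$ paths with prescribed ends. Zzyzek
characterized the solvable instances with two pairs on a rectangle and asked about solid grid graphs,
the boards without holes. We treat every fixed $k$ on solid boards of arbitrary shape. An instance
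is solvable if and only if it passes a test confined to a layer along the border and to bands
through the endpoints. The width of the layer is $O_k(L+1)$, where $L$ is the largest amount by
which the checkerboard imbalance of the border on one side of a cut exceeds a fixed small fraction
of the length of the cut. The test can be run, and a solution built, in time
$2^{O_k(L+1)}n^{O(1)}$ on a board with $n$ cells. This is polynomial whenever $L=O(\log n)$, which
holds for randomly ragged borders and for polygons with any number of even sides and
logarithmically many odd ones. The proof encodes the covering condition by an integer height
function and the pairing by a map into a tree. Three moves that preserve both are shown to bring
any solution into a standard form away from the layer. Polynomial time on all solid boards,
including those with long staircase sides, remains open.
\end{abstract}

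\section*{AI disclosure}
This paper was written by Claude. Its proofs have not been checked by machine, and its algorithm
has not been implemented.

\section{Introduction}

A Zig-Zag Numberlink puzzle is played on a board of square cells, $2k$ of which are marked as
\emph{endpoints} $s_1,t_1,\dots,s_k,t_k$. The task is to partition the board into $k$ paths, the
$i$-th running from $s_i$ to $t_i$. Adcock et al.~\cite{adcock} proved this NP-complete when $k$ is
part of the input, and asked what happens for fixed $k$. On rectangles, one pair was handled by
Itai, Papadimitriou and Szwarcfiter~\cite{ips} and two pairs by Zzyzek~\cite{zzyzek}. The latter
paper asks about more pairs, and about two pairs on solid grid graphs. Some restriction on the
board is needed, since one pair is already NP-complete when holes are unrestricted~\cite{ips}.

The method of~\cite{zzyzek} shortens the board by deleting rows and columns, which is not possible
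when the border is irregular. An irregular border can also act at a distance. Long staircases of
cells of one shade may force the course of the paths far inside the board. We measure this effect
by a single number.

Let $\sigma(v)$ be $+1$ on the black cells of a checkerboard shading and $-1$ on the white ones. A
\emph{cut} of the board $G$ is a set $S$ of cells such that $S$ and its complement are nonempty and
connected. Write $\partial S$ for the edges leaving $S$. The \emph{charge} of $S$ and the
\emph{excess} of $G$ at rate $\delta$ are
\[
\chi(S)=\sum_{v\in S}\sigma(v)\,(4-\deg v),\qquad
L_\delta(G)=\max\Bigl(0,\ \max_{S\text{ a cut}}\bigl(|\chi(S)|-\delta\,|\partial S|\bigr)\Bigr).
\]
Only border cells contribute to the charge.

\begin{theorem}[Main theorem]\label{thm:main}
For every $k\ge1$ there are constants $\delta>0$ and $C$, and an algorithm with the following
property. Given a solid board $G$ with $n$ cells and $k$ pairs of endpoints placed anywhere, it
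constructs a solution or reports that none exists, in time $2^{C(L_\delta(G)+1)}\,n^{O(1)}$. The
exponent of $n$ does not depend on $k$.
\end{theorem}

Nothing is assumed about the small-scale shape of the board or the spacing of the endpoints. There
may be any number of corners, narrow corridors and large chambers.

\begin{corollary}\label{cor}
Fix $k$.
\begin{enumerate}
\item[(a)] On a solid board whose outline has $m$ sides of odd length, and any number of sides of
even length, the problem is solvable in time $2^{O_k(m+1)}n^{O(1)}$.
\item[(b)] Let a board consist of $w$ consecutive columns, each an interval of cells containing a
common band of at least $w^{2/3}$ rows. Suppose the shades of the $2w$ end cells of the columns are
uniformly random, subject to half of them being black. With probability $1-o(1)$ as $w\to\infty$,
the running time is polynomial for all positions of the endpoints.
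\end{enumerate}
\end{corollary}

Part (a) is fixed-parameter tractability in $k+m$, non-uniformly in $k$. It covers all rectilinear
polygons with boundedly many corners, and all solid boards assembled from aligned $2\times2$ blocks.

We do not settle the question for all solid boards. Every solvable instance has $L_1(G)\le4k$ (see
Section~\ref{sec:defs}), so the full question is whether $\delta$ can be taken to be $1$. Our
$\delta$ is small, and the proof does not compute it.

\paragraph{Contributions.}
\begin{itemize}
\item A test on a boundary layer that is equivalent to solvability, for every $k$ and every solid
board (Section~\ref{sec:test}).
\item An algorithm that runs the test and completes a passing layer to a solution
(Section~\ref{sec:alg}).
\item Three moves that change a solution in a region whose contents are unknown, without disturbing
the pairing or the covering, and a proof that they suffice to reach a standard form
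(Section~\ref{sec:proof}).
\end{itemize}

\section{Definitions}\label{sec:defs}

\paragraph{Boards and factors.}
A \emph{board} $G$ is a finite connected induced subgraph of $\Z^2$. Its vertices are \emph{cells}.
It is \emph{solid} if every bounded face is a unit square. A \emph{factor} is an edge set $F$ with
degree $1$ at the endpoints and degree $2$ at all other cells. Its components, the \emph{curves},
are $k$ paths and some cycles. A factor is \emph{linked} if it joins $s_i$ to $t_i$ for all $i$. A
\emph{solution} is a linked factor without cycles.

Direct each edge from black to white. Put $\omega_F=+\frac12$ on $F$ and $\omega_F=-\frac12$ on the
other edges. The net outflow of $\omega_F$ at a cell $v$ is
\begin{equation}\label{eq:div}
\tfrac12\sigma(v)(4-\deg v)-\sigma(v)\,[v\text{ is an endpoint}],
\end{equation}
whatever the factor. Summing over $S$ shows that $|\chi(S)|\le|\partial S|+4k$ if a factor exists.

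\paragraph{Nodes and tiles.}
Divide the unit squares of $\Z^2$, in checkerboard fashion, into \emph{nodes} and \emph{tiles}. Each
edge is a side of exactly one node. Each cell is a corner of two nodes and two tiles. With nodes as
vertices and cells as edges we obtain a square lattice, turned by $45^\circ$, whose faces are the
tiles. Give the tiles coordinates in $\Z^2$, so that tiles sharing a cell are adjacent. From here
until Appendix~\ref{app:cor}, rows, columns and rectangles refer to these coordinates, and distance
means $\ell_\infty$ distance in them.

For a tile $f$, let $d_0(f)$ be the distance to the nearest cell off the board and $d_1(f)$ the
distance to the nearest endpoint. A set of tiles is \emph{clear} if $d_0,d_1\ge3$ on it.

\paragraph{Heights.}
On a simply connected clear region \eqref{eq:div} vanishes. So there is a function $h$ on unit
squares that increases by $\omega_F(e)$ from the left to the right of each edge $e$. We take it to
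be an integer on tiles. The four tiles around a node then differ by at most $1$. Accordingly, a
\emph{height function} is an integer function on tiles that differs by at most $1$ on tiles at
distance $1$.

Conversely, a height function gives an edge set of degree $2$ throughout the region. If the tiles
around a node have heights $c$ and $c+1$, the node has height $c+\frac12$, and its sides are
determined. If all four have height $c$, the node has height $c\pm\frac12$, and either pair of
opposite sides may be chosen. A node containing exactly two opposite sides is \emph{free}. To
\emph{switch} it is to take the other pair.

A cell is \emph{open} if its two tiles have equal heights, and \emph{closed} otherwise. The height
difference across a cell determines how many of its two edges lie in each of its nodes, and the cell
is open exactly when each node has one. So curves pass from node to node through open cells. A free
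node joins its four open cells in two adjacent pairs. A node with two open cells joins them. A node
with no open cell is a \emph{saddle}, and contains all of its sides or none. In a solution every
saddle is empty, and hence no two adjacent nodes are saddles.

\paragraph{Walks and costs.}
A \emph{walk} $\gamma$ is a sequence of adjacent tiles. It has $|\gamma|$ steps, each across a cell.
It is \emph{simple} if it repeats no cell and no tile, except that its ends may coincide. Its
\emph{cost} is the number of steps across open cells. If $\Delta h$ is the height difference between
its ends, then
\begin{equation}\label{eq:cost}
\cost_h(\gamma)\le|\gamma|-|\Delta h|,\qquad \cost_h(\gamma)\equiv|\gamma|+\Delta h\pmod 2 .
\end{equation}

\paragraph{Labels.}
Let $\Gamma$ be the free group on $a_0,\dots,a_k$ and let $T$ be its Cayley tree. In a linked
factor, direct the $i$-th path from $s_i$ to $t_i$ and label it $a_i$. Direct each cycle arbitrarily
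and label it $a_0$. A step across an open cell reads the label there, or its inverse, according to
the direction of crossing. Thus a walk reads a word whose length is its cost. The value of this word
in $\Gamma$ is unchanged by homotopies within a clear region.

Conversely, suppose the open cells of a height function carry directed labels, and the word around
each node is trivial. In a trivial word of length four, two adjacent letters cancel, and so do the
other two. Hence the free nodes can be switched so that label and direction are constant along
curves. A factor labelled in this way, with $a_i$ leaving $s_i$ and entering $t_i$, is linked.

\paragraph{Rooms.}
A \emph{room} is a clear simple rectilinear polygon whose corners are centres of tiles. The tiles on
its boundary form the \emph{rim}, and the cells between consecutive rim tiles are its \emph{doors}.
An edge of $G$ is inside the room if its node is. Different rooms may share only corner tiles.

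Let $K=K(k)$ be the constant of Lemma~\ref{lem:thin} below, and put $\mu=2K+10$. The closed cells of
a height function, drawn as edges between nodes, are its \emph{walls}. A height function on a room
is \emph{calm} if both of the following hold.
\begin{itemize}
\item The walls are disjoint simple curves, each a cycle or an arc with both ends on the rim.
\item Cut the rim and the walls into straight segments at all bends and meeting points. Then every
segment has length at least $\mu$, and segments without a common end are at distance at least $\mu$.
\end{itemize}

\section{Related work}

\paragraph{Path covers of grids.}
Besides~\cite{ips,zzyzek}, Keshavarz-Kohjerdi~\cite{kk} considered two pairs on the border of a
rectangle. For one pair, several special shapes have been characterized one at a time, for example
in~\cite{kkb}.

\paragraph{Solid grid graphs.}
Umans and Lenhart~\cite{ul} find Hamiltonian cycles in all solid grid graphs in polynomial time.
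Sheffield~\cite{sheffield} recast their approach in terms of the height function used here, a
relative of Thurston's~\cite{thurston}. He also treats boundedly many holes, and notes similar
results for one path with fixed ends. These algorithms merge components and do not control which
ends become joined. Sheffield leaves open the related problem of prescribing a homotopy class. Our
theorem is therefore of interest for $k\ge2$. The division of unit squares into two classes is
familiar from Wieland's work on fully packed loops~\cite{wieland}.

\paragraph{Disjoint paths.}
Recording disjoint paths by elements of a free group on the dual graph is Schrijver's
idea~\cite{schrijver}. Lemma~\ref{lem:tree} is a form of the standard extension property of maps
into trees. Lemma~\ref{lem:thin} is a parity-respecting counterpart of the rerouting lemma of Adler
et al.~\cite{adler}. Without the covering condition, such rerouting lets one delete a vertex deep in
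a grid. Thilikos and Wiederrecht~\cite{tw} study the limits of that technique for spanning problems.
For domino packings, where no pairing has to be kept, Aamand et al.~\cite{aamand} discard the deep
interior of a polyomino.

\section{Overview of the approach}

Heights express the covering condition and labels express the pairing. Costs connect the two, since
the cost of a walk is the number of times that curves can cross it. The argument has three parts.
\begin{enumerate}
\item \emph{Background.} A flow computation turns the bound on the excess into a real function of
small slope. Rounding it gives a calm height function $b$ on rooms that fill most of the board.
\item \emph{Filling} (Theorem A). A calm room can complete the pairing whenever an empty disc in its
place could. So a suitable edge set outside the rooms extends to a solution.
\item \emph{Standardizing} (Theorem B). Every solution can be changed so that its heights equal $b$
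on the rims. This is the main step, because the given solution may be steep and rigid over large
areas. We minimize an exponential energy and show that one of three moves applies near any high
peak.
\end{enumerate}

\section{The frame test}\label{sec:test}

Fix $k$. Section~\ref{sec:proof} chooses an odd integer $D\ge4\mu$ and a rate
$\delta\le1/(100D)$, with $1/\delta$ an integer. Both depend only on $k$. Put $R_0=2k/\delta$. We
assume that a factor exists, since otherwise the instance is unsolvable.

\paragraph{The background flow.}
For an integer $L\ge0$, give each edge capacity $\delta$. Add $L+2k$ if the edge lies on the outer
face, and add $2k$ if it is within distance $R_0$ of an endpoint.

\begin{lemma}\label{lem:flow}
If $L\ge L_\delta(G)$, there is a real flow $\beta$ with net outflows \eqref{eq:div} whose absolute
value on each edge is at most the capacity.
\end{lemma}
\begin{proof}
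The prescribed outflows sum to zero. By the max-flow min-cut theorem, it suffices to check that
their sum over a cut $S$ has absolute value at most the capacity of $\partial S$. If $\partial S$
contains an edge of the outer face, this follows from
$\frac12|\chi(S)|+2k\le\delta|\partial S|+L+2k$. Otherwise one side of the cut, say $S$, consists of
cells of degree $4$, because $G$ is solid. The sum is then at most $2k$ in absolute value, and it is
zero unless $S$ contains an endpoint. In that case $\partial S$ has an edge within $R_0$ of the
endpoint, or it has at least $R_0$ edges.
\end{proof}

Fix $L$ and a flow $\beta$ with these properties. For a factor $F$, the circulation
$\omega_F-\beta$ has a potential $u=u_F$ on the faces of $G$, taken to be zero on the outer face.
Walking from a tile to the outer face gives
\begin{equation}\label{eq:border}
|u(f)|\le L+12k\,(d_0(f)+1).
\end{equation}
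The potentials of two factors differ by integers. So on a simply connected clear region there is a
potential $h_0$ of $\beta$ such that
\[
h=h_0+u_F
\]
is the height function of $F$, for every factor $F$. Where $d_0\ge3$ and $d_1\ge R_0+2$, the values
of $h_0$ on tiles at distance $1$ differ by at most $2\delta$.

\paragraph{The standard rooms.}
Section~\ref{sec:proof} also chooses a width $W=O_k(L+1)$, with $W\ge R_0+100D$. Partition the tiles
into $D\times D$ squares. The centres of these squares are the corners of a second grid, whose
squares we call \emph{blocks}. A row of blocks is \emph{excluded} if it passes within distance $W$
of an endpoint. A block is \emph{inner} if its row is not excluded and $d_0\ge W$ on it. The
\emph{standard rooms} are the unions of the edge-connected components of inner blocks.

Since $G$ is solid, the cells off the board are connected when diagonal steps are allowed. Excluded
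rows are infinite. Hence the blocks that are not inner form an edge-connected set, and each standard
room is a simple polygon.

\paragraph{The standard heights.}
Pair the $D\times D$ squares into $2D\times D$ bricks, staggered as in a brick wall. On each brick
within distance $20D$ of an inner block, let $b$ be the integer part of $h_0$ at the lower left tile
of the brick. Locally $h_0$, $h$ and $b$ are ambiguous by the same integer, so $h-b$ and the walls
of $b$ are well defined. Moreover $|h-b|\le|u|+2$.

Three bricks meet at each junction, and $b$ takes at most two consecutive values on them. So its
walls are disjoint curves. They bend only at centres of blocks and meet rims only at midpoints of
sides of blocks. Thus $b$ is calm on every standard room.

\paragraph{The test.}
The \emph{frame} consists of the edges of $G$ outside the standard rooms. The instance \emph{passes}
if some set $F^-$ of frame edges satisfies the following conditions.
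\begin{enumerate}
\item[(P1)] Adding the edges given by $b$ inside the rooms turns $F^-$ into a factor.
\item[(P2)] The open doors of each room have a non-crossing perfect matching such that $F^-$ and
these matchings join $s_i$ to $t_i$ for all $i$. Cycles are allowed.
\item[(P3)] When the open doors of each room are identified to one vertex, every component of $F^-$
contains an endpoint.
\end{enumerate}

\section{The algorithm}\label{sec:alg}

\subsection{Extension, filling and merging}

\begin{lemma}[Extension]\label{lem:tree}
Let $X$ be a connected graph with edge costs in $\{0,1\}$, let $U$ be a nonempty set of vertices,
and let $\theta:U\to T$. Suppose that for all $p,q\in U$, every walk from $p$ to $q$ has cost at
least $\dist(\theta(p),\theta(q))$ and of the same parity. Then $\theta$ extends to $X$ so that
$\dist(\theta(f),\theta(f'))$ equals the cost of $ff'$ for every edge.

If $\alpha$ is an automorphism of $X$ preserving costs and $U$, and $\theta\circ\alpha=a\theta$ on
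$U$ for some $a\in\Gamma$, then the extension can be chosen to satisfy the same identity.
\end{lemma}
\begin{proof}
Let $c(p,f)$ be the least cost of a walk from $p$ to $f$. Let $S(f)$ be the intersection, over
$p\in U$, of the balls of radius $c(p,f)$ about $\theta(p)$. These finite subtrees meet pairwise, so
$S(f)$ is a nonempty subtree by the Helly property. Fix an end of $T$ that is fixed by $a$, and
define $\theta(f)$ as the vertex of $S(f)$ nearest that end. This extends $\theta$ and satisfies
$\theta\circ\alpha=a\theta$.

Let $ff'$ have cost $\varepsilon$. The ball of radius $\varepsilon$ about a vertex of $S(f)$ meets
each ball defining $S(f')$, so it meets $S(f')$. The same holds with $f$ and $f'$ exchanged. If the
two subtrees are disjoint, they are therefore adjacent single vertices. If they meet, $\theta(f)$
and $\theta(f')$ lie on one ray to the chosen end, say with $\theta(f)$ nearer the end. Then
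$\theta(f')$ is the vertex of $S(f')$ closest to $\theta(f)$. In both cases
$\dist(\theta(f),\theta(f'))\le\varepsilon$.

A step from $\theta(f)$ towards the end leaves one of the balls, so
$\dist(\theta(f),\theta(p))=c(p,f)$ for some $p\in U$. Choose $p'$ for $f'$ in the same way. Apply
the parity hypothesis to a cheapest walk from $p$ through the edge $ff'$ to $p'$. Since $T$ is
bipartite, it gives $\dist(\theta(f),\theta(f'))\equiv\varepsilon\pmod2$.
\end{proof}

The next lemma is proved in Appendix~\ref{app:thin}.

\begin{lemma}[Thinning]\label{lem:thin}
There is an integer $K=K(k)$ with the following property. Take finitely many disjoint arcs outside
a disc, whose ends are the $2k$ endpoints and some \emph{ports} on the boundary of the disc. If a
non-crossing perfect matching of the ports joins every $s_i$ to $t_i$, then there is such a matching
in which at most $K$ chords separate any two gaps between ports.
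\end{lemma}

\begin{lemma}[Filling]\label{lem:fill}
Let a factor have calm heights on each of a family of rooms, and let its edges outside the rooms
satisfy (P2). Then it can be made linked by switching free nodes in the rooms. Moreover, the nodes of
each room are connected by open cells inside that room.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:thin} to one room after another, and label the resulting curves. Reading along
the rim of a room defines a map $\theta$ from the rim to $T$. It is single-valued because the
matching is non-crossing. The distance between $\theta(p)$ and $\theta(q)$ is at most $K$, and at
most the cost of any walk from $p$ to $q$ along the rim.

We check the hypothesis of Lemma~\ref{lem:tree} for walks $\gamma$ in the room between rim tiles $p$
and $q$. Parity follows from \eqref{eq:cost}. For the inequality we may assume $\cost(\gamma)<K$.
Within distance $K+2$ of $p$, calmness leaves two possibilities. Either there is no wall and the rim
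has at most one bend, or the rim is straight and meets one perpendicular wall. Every step there
costs $1$ unless it crosses that wall, so $\gamma$ stays in this neighbourhood. The short rim walk
from $p$ to $q$ crosses each lattice line between them once, and crosses no other. The walk $\gamma$
must cross all these lines, so it costs at least as much.

The extension labels the open cells of the room, with a trivial word around each node and the given
labels at the doors. This proves the first statement. For the second, consider a closed cell between
two nodes of the room. By calmness, one of its two tiles has three open cells inside the room, and
these join the same two nodes.
\end{proof}

Call a factor \emph{anchored} if every component contains an endpoint once all four sides of every
free node are added. Switching does not affect this property.

\begin{lemma}[Merging]\label{lem:merge}
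A linked anchored factor can be turned into a solution by switching free nodes.
\end{lemma}
\begin{proof}
If there is a cycle, some free node has one side on it and the opposite side on another curve.
Switching this node splices the cycle into that curve. The factor stays linked and has fewer cycles.
\end{proof}

\subsection{Pseudocode}

\begin{algorithm}[ht]
\caption{Decision and construction}\label{alg}
\begin{algorithmic}[1]
\State find a factor by a bipartite flow computation, or \Return \textsc{None}
\State find the least integer $L\ge0$ for which the flow $\beta$ exists
\State compute $h_0$, the standard rooms and the standard heights $b$
\State search the frame for a set $F^-$ satisfying (P1)--(P3), or \Return \textsc{None}
\State add the edges given by $b$, and link the factor \Comment{Lemma~\ref{lem:fill}}
\State merge its cycles and \Return the result \Comment{Lemma~\ref{lem:merge}}
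\end{algorithmic}
\end{algorithm}

\subsection{Complexity}\label{sec:time}

Only line 4 of Algorithm~\ref{alg} needs discussion. Form a plane graph $G^-$ from the frame by
drawing, just inside each rim, a cycle with one vertex for each door. Join that vertex to its door
by a spoke if the door is open. The edges of the cycle correspond to the rim tiles.

A search state gives each frame edge either no label or a directed label, and gives each rim tile
of each room an element of $\Gamma$ of length at most $K$. We require the degrees prescribed by
(P1), consistent labels at each cell, and the correct labels at the endpoints. We also require the
elements on consecutive rim tiles to differ by the letter read at their door, or to be equal if the
door is closed. These constraints are local in $G^-$ and involve $O_k(1)$ values per edge.

They can be met exactly when (P1) and (P2) hold. One direction is Lemma~\ref{lem:thin}. For the
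other, the word around each rim is trivial, so its letters cancel along a non-crossing perfect
matching. Condition (P3) says that $F^-$, the cycles and the spokes become connected when one new
vertex is joined to all endpoints.

Every vertex of $G^-$ is joined to the outer face by a curve meeting $O(kW)$ vertices and edges.
Indeed, a vertical move of length $O(kW)$ leaves the excluded rows. It ends in a room or within
$O(W)$ of a cell off the board. The inside of a room is a single face, and its rightmost block is
within $O(W)$ of a cell off the board. So $G^-$ is $O(kW)$-outerplanar and has treewidth
$O(kW)$~\cite{bod}. The rank-based method~\cite{bckn} carries a connectivity requirement through a
dynamic program of width $w$ at a multiplicative cost of $2^{O(w)}$. Line 4 therefore takes time
$2^{O_k(L+1)}n^{O(1)}$, and it supplies the rim labels used in line 5. By Lemma~\ref{lem:flow},
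$L\le L_\delta(G)+1$.

\section{Proofs}\label{sec:proof}

Theorem~\ref{thm:main} follows from Section~\ref{sec:time} and the next two theorems.

\begin{theorem}[Theorem B, necessity of the test]\label{thm:B}
Every solvable instance passes.
\end{theorem}

\begin{theorem}[Theorem A, sufficiency of the test]
Every instance that passes is solvable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fill}, the factor in (P1) can be made linked. By the last statement of that lemma
and (P3), it is anchored. Apply Lemma~\ref{lem:merge}.
\end{proof}

The rest of this section proves Theorem B. Each lemma below also holds with the signs of all heights
reversed.

\subsection{Three moves}

Let $F$ be a solution with heights $h$. Let $\Omega$ be a clear rectangle or a clear \emph{ring},
that is, a rectangle minus the interior of a smaller rectangle called the \emph{core}. Let $h'$ be
another height function on $\Omega$. On a ring, heights are defined on the universal cover, and we
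require $h'-h$ to be single-valued. Let $M\subseteq\Omega$ satisfy the following conditions.
\begin{itemize}
\item Outside $M$, the function $h'-h$ is even and takes equal values on tiles at distance $1$.
\item $M$ avoids the outer boundary of $\Omega$.
\item On a ring, either $M$ avoids the inner boundary too, or the core is a room and $h'$ is extended
over it by a calm function.
\end{itemize}
Then $h'$ defines a factor $F'$ that agrees with $F$ outside $\Omega$ and the room. An
\emph{excursion} is a walk in $\Omega$ with at least two steps, whose ends are outside $M$ and whose
other tiles are in $M$.

\begin{lemma}[Replacement]\label{lem:replace}
Suppose that
\begin{enumerate}
\item[(i)] every excursion $\gamma$ is homotopic in $\Omega$, with its ends fixed, to a walk of
$h$-cost at most $\cost_{h'}(\gamma)$, and
\item[(ii)] no simple excursion and no cycle inside $M$ has $h'$-cost zero.
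\end{enumerate}
Then $F'$ can be turned into a solution by switching free nodes.
\end{lemma}
\begin{proof}
\emph{Linking.} Let $X$ be the graph of tiles in the universal cover of $\Omega$, with the costs of
$h'$. Let $U$ consist of the tiles outside $M$. For $p\in U$, let $\theta(p)$ be the element read in
$F$ along a walk from a base tile to $p$. A walk between tiles of $U$ splits into excursions and
steps within $U$, and those steps have the same cost for $h$ and $h'$. By (i) and \eqref{eq:cost},
Lemma~\ref{lem:tree} applies, with $\alpha$ the generating deck transformation.

We obtain labels on the $h'$-open cells of $\Omega$ with a trivial word around each node. They agree
with the old labels along each boundary that $M$ avoids. If there is no room, this links $F'$. If
the core is a room, the old word around it is trivial, and so the new one is too. Its letters cancel
along a non-crossing matching, and Lemma~\ref{lem:fill} links $F'$.

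\emph{Anchoring.} Treat the room, if there is one, as a single node. This is justified by
Lemma~\ref{lem:fill}. Let a cell of $\Omega$ be open for $h$ and closed for $h'$. One of its tiles
is in $M$. We claim that its two nodes are joined by $h'$-open cells. Otherwise, by planar duality,
the cell is crossed by a simple walk of $h'$-cost zero that is a cycle or has both ends on boundaries
avoided by $M$. This contradicts (ii).

Every node that is not a saddle of $h$ lies on a curve of $F$ leading to an endpoint. By the claim,
it is still connected to an endpoint. A node with an $h'$-open cell is connected to the node across
that cell, and these two are not both saddles of $h$. Finally, a saddle of $h'$ is surrounded by a
cycle of four tiles of cost zero. By (ii) this cycle avoids $M$, so the saddle is unchanged and
empty. Thus $F'$ is anchored, and Lemma~\ref{lem:merge} applies.
\end{proof}

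\begin{lemma}[Corner move]\label{lem:corner}
Let $h\le H$ on a clear rectangle $\Omega$. Let $Z$ be a closed quadrant whose corner tile
$o\in\Omega$ has $h(o)<H$. Let $M$ be a component of $\{h=H\}\cap Z\cap\Omega$ that avoids the
boundary of $\Omega$. Then lowering $h$ by $1$ on $M$ gives the heights of a solution.
\end{lemma}
\begin{proof}
Take $o=(0,0)$ and $Z=\{x,y\ge0\}$. Let $\gamma$ be an excursion. If one end has height $H-1$, then
$\cost_h(\gamma)\le\cost_{h'}(\gamma)$. Otherwise both ends have height $H$ and lie just outside
$Z$, and $\cost_{h'}(\gamma)=|\gamma|-2$. If they lie along the same side of $Z$, the straight walk
between them has at most this many steps. If they are $(x,-1)$ and $(-1,y)$, then
$|\gamma|-2\ge x+y$. By \eqref{eq:cost}, shortest walks from them to $o$ have $h$-costs at most $x$
and $y$. This proves (i).

Steps within $M$ cost $1$, as do steps from $M$ to height $H-1$. So a simple excursion of cost zero
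has one inner tile, with two neighbours outside $Z$. That tile would be $o$, which is not in $M$.
This proves (ii).
\end{proof}

\begin{lemma}[Window move]\label{lem:window}
Let $Q$ be a rectangle with longer side $\ell$ whose $\ell$-neighbourhood is clear. Let $\varphi$ be
calm on $Q$. Suppose $\varphi=h$ at the corners of $Q$ and at both tiles of every door closed for
$\varphi$. Then there is a solution with heights $h'=\varphi$ on $Q$.

Outside $Q$, its heights are as follows. Let $I$ be a maximal straight segment of the rim on which
$\varphi$ has a constant value $c$. Erect on $I$, outside $Q$, the triangle with base angles
$45^\circ$. At distance $y$ from $I$ in this triangle, $h'$ is the point of $[c-y,c+y]$ nearest to
$h$. Outside these triangles $h'=h$.
\end{lemma}
\begin{proof}
Write $I=\{0,\dots,m\}\times\{0\}$. Both ends of $I$ have $h=c$. So $|h-c|\le y$ already holds at
$(x,y)$ when $0\le x\le m$ and $y\ge\min(x,m-x)$. Hence $h'$ is the median of $c-y$, $h$ and $c+y$
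on the whole strip over $I$, and it differs from $h$ only where $y<x<m-y$. It follows that $h'$ is a
height function, and that changed tiles of different triangles are not adjacent.

Let $\Omega$ be the ring around $Q$ and $M$ the set of its changed tiles. A lowered tile is not
adjacent to a raised one. By symmetry, consider an excursion $\gamma$ from $p$ to $q$ through lowered
tiles of one triangle. Let $p'$ be the tile following $p$. Then
\[
c+y(p')\le h(p')-1\le h(p)\le c+y(p).
\]
Hence $y(p)\ge y(p')$, and $\varepsilon_p=c+y(p)-h(p)$ is $0$ or $1$. If it is $1$, the step $pp'$
is perpendicular to $I$ and has $h'$-cost $1$. The same holds at $q$. Every step parallel to $I$
has $h'$-cost $1$, so
\[
\cost_{h'}(\gamma)\ge|\Delta x|+\varepsilon_p+\varepsilon_q\ge|\Delta x|+|\Delta y|-|\Delta h|.
\]
By \eqref{eq:cost}, a shortest walk from $p$ to $q$ verifies (i). A simple walk of cost zero through
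$M$ is straight and perpendicular to $I$. It is not a cycle. It is not an excursion either, since one
end would have $y(p)<y(p')$. This proves (ii).
\end{proof}

We often use a rectangle with sides at least $\mu$ and four corners of the same height $c$. Its
\emph{pit} is the following calm function. It equals $c$ on the rim and moves one unit towards $0$
at each of a sequence of concentric rectangular walls. These lie at distances
$\mu+\frac12,\,2\mu+\frac12,\dots$ from the rim. The sequence stops when $0$ is reached or no further
wall with sides at least $\mu$ fits. A nonzero tile enclosed by exactly $j$ walls is within
$(j+2)\mu$ of the rim.

The third move lowers a cluster of endpoints. It is needed because a wall that starts at an endpoint
can spiral around it many times.

\begin{lemma}[Unwinding move]\label{lem:unwind}
Let $\Omega=\{f:r\le\|f\|\le R\}$ be a clear ring with $r\ge4k$, whose core lies within the board.
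By \eqref{eq:div}, one turn around $\Omega$ changes $h$ by an integer $m$ with $|m|\le2k$. Let $g$
be a height function with the same change per turn, whose walls are $|m|$ consecutive horizontal rays
running right from the core, just above row $0$. Put $J=4k+4$. Suppose $h-g\ge J$ where
$\|f\|\le4r$, and $h-g\le0$ where $\|f\|=R$. Then some solution has heights
$h'=\operatorname{median}(h-J,\,g,\,h)$ on $\Omega$, and agrees with $F$ elsewhere up to switches.
\end{lemma}
\begin{proof}
Let $M=\{0<h-g<J\}$. On $M$ we have $h'=g$. Outside $M$, the difference $h'-h$ is $0$ or $-J$. It
is equal on tiles at distance $1$, since $h-g$ differs there by at most $2$.

Let $\gamma$ be an excursion from $p$ to $q$. It stays in $\|f\|\ge4r$. The number
$\varepsilon_p=|h'(p)-g(p)|$ is $0$ or $1$. If it is $1$, then $h-g$ changes by $2$ on the first
step, and this step is closed for $g$ and open for $h'$. Therefore
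\[
\cost_{h'}(\gamma)=\cost_g(\gamma)+\varepsilon_p+\varepsilon_q .
\]
Work in the universal cover. Whenever two consecutive ray crossings go over the same ray and back,
replace that part of the walk by the straight walk beside the ray. This does not increase the
$g$-cost. We arrive at a homotopic walk $\gamma'$ in $\|f\|\ge4r$ along which $g$ is monotone, so
$|\gamma'|-|\Delta g|\le\cost_g(\gamma)$.

Suppose $|\Delta g|\le|m|$. If $h'-h$ is the same at $p$ and $q$, then
$|\Delta h|\ge|\Delta g|-\varepsilon_p-\varepsilon_q$. If not, then
$|\Delta h|\ge J-|\Delta g|\ge|\Delta g|$. In both cases $\gamma'$ verifies (i), by \eqref{eq:cost}.

Suppose $|\Delta g|>|m|$. In $\Omega$, the first ray that $\gamma'$ crosses is crossed $w+1\ge2$
times, at abscissas $x_0,\dots,x_w$, and $|\Delta g|\le4kw$. Between consecutive crossings the walk
makes a full turn in $\|f\|\ge4r$, using at least $x_{i-1}+x_i+24r$ steps. Replace these $w$ turns
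by a walk that goes straight to the inner boundary, follows it $w$ times around, and comes straight
back. This takes at most $x_0+x_w+8rw$ steps, and saves at least $16rw\ge|\Delta g|$. The new walk
has length at most $\cost_g(\gamma)$, so (i) holds.

A simple walk of $h'$-cost zero through $M$ is a vertical segment across at most $|m|$ rays. If it is
an excursion, then $\varepsilon_p=\varepsilon_q=0$, and $h-g$ is $0$ or $J$ at each end. The two
values are equal because $2|m|<J$. As $g$ changes at the largest possible rate, $h-g$ is constant
along the segment. This is impossible for an excursion, so (ii) holds.
\end{proof}

\subsection{Bounding the deviation}

We need a standard counting fact.

\begin{lemma}\label{lem:count}
If a set has density at least $\eta$ in a $\nu\times\nu$ square and $\nu\ge12\eta^{-9}$, then some
rectangle with all corners in the set contains at least $\eta^9\nu^2/72$ of its elements.
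\end{lemma}
\begin{proof}
Two uses of Jensen's inequality give at least $\eta^9\nu^6$ ordered choices of three rows and three
columns whose nine crossings lie in the set. At most $6\nu^5$ choices repeat a row or a column. So
the set contains at least $\eta^9\nu^6/72$ subgrids of size $3\times3$. Each is determined by its
middle point and its outer rectangle, and there are at most $\nu^4$ rectangles.
\end{proof}

For numbers $A_0,A_1$ to be chosen, define on the tiles of the board
\[
\pi(f)=\min(2\delta d_0(f),A_0)+\min(6\delta d_1(f),A_1),\qquad \Psi(f)=|u(f)|+\pi(f).
\]
Take a solution minimizing the \emph{energy} $E=\sum_f2^{\Psi(f)}$, and a tile $z$ maximizing $\Psi$.

\begin{lemma}\label{lem:far}
There are $N$ and $\tau$, depending only on $k$, with the following property. If
$\delta\le1/(100N)$, $d_0(z)\ge2N$ and $d_1(z)\ge R_0+2N$, then $|u(z)|\le\tau$.
\end{lemma}
\begin{proof}
By symmetry, suppose $u(z)>\tau$. On the square of radius $N$ about $z$, both $h_0$ and $\pi$ vary by
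at most $1$. Normalize so that $0\le h_0(z)<1$. Then $|h_0|\le2$ on this square. The term of $E$ at
$f$ is within a factor $8$ of $\kappa2^{|h(f)|}$, where $\kappa=2^{\pi(z)}$. Maximality gives
$h\le h(z)+2$. Moving at most twice to a higher tile within distance $N/4$, we find a tile $z'$ of
height $H\ge\tau$ such that $h\le H$ on the square $\Omega$ of radius $N/4$ about $z'$.

The argument below looks only at a neighbourhood of $z'$ whose size depends on $k$, and it imposes
finitely many lower bounds on $H$. We choose $N$ and $\tau$ afterwards to accommodate these.

\emph{Step 1: rectangles with level corners have little energy.} Let $Q$ have sides at least $\mu$,
longer side $\ell$, and four corners of height $c\ge2$. Apply the window move with the pit of $Q$.
The new energy in $Q$ is $O(\kappa(\mu\ell2^c+|Q|))$. Outside $Q$, a lowered tile stays at height at
least $2$, so its term decreases. So does the term of a tile raised to height at most $-2$. The other
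raised tiles have height $c-y\ge-1$ at distance $y$, and contribute $O(\kappa\ell2^c)$ in total. By
minimality of $E$, there is an absolute constant $C_1$ with
\begin{equation}\label{eq:star}
\sum_{f\in Q}2^{|h(f)|}\le C_1\bigl(\mu\ell\,2^c+|Q|\bigr).
\end{equation}

\emph{Step 2: high levels are sparse.} For each $\eta>0$ there is $\nu=\nu(\eta)\ge\mu$ such that
each height $c\ge\nu$ has density less than $\eta$ in every $\nu\times\nu$ square. Otherwise
Lemma~\ref{lem:count} gives a rectangle with corners of height $c$ containing $\eta^9\nu^2/72$ tiles
of that height. For large $\nu$ its sides exceed $\mu$, and it violates \eqref{eq:star}.

\emph{Step 3: straight ridges are short.} For each $w\ge\mu$ there is $\ell(w)$ such that, if $H$ is
large in terms of $w$, no walk at height $H$ stays in a strip of $w$ columns and meets $\ell(w)$
rows. The same holds with rows and columns exchanged.

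To prove this, fix $j$ with $2^j\ge2C_1\mu$, and put $c=H-w-j$ and $\nu=\nu\bigl(1/(4(w+j))\bigr)$.
Line both sides of the strip with $\nu\times\nu$ squares, along the rows met by the walk. Heights
above $c$ fill less than a quarter of each square. So at least half of the rows covered have a tile
of height at most $c$ on each side of the strip. Inside the strip these rows have height above
$H-w$. They therefore contain height exactly $c$ on each side, within $\nu$ columns of the strip.

If $\ell(w)$ is large, two such rows at distance $\ell\ge w+2\nu$ use the same two columns. They span
a rectangle with corners of height $c$ and with a tile of height $H$ in every row. Now
\eqref{eq:star} gives
\[
\ell\,2^H\le\tfrac12\,\ell\,2^H+C_1(\ell+1)(w+2\nu),
\]
which fails for large $H$.

\emph{Step 4: ridges can be steered.} Put $\nu=\nu(1)$ and $\rho=\ell(\nu+1)+\nu$. Let $p$ have
height $H$. The $\nu\times\nu$ square immediately south-west of $p$ contains a tile $o$ with
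$h(o)<H$. Let $Z$ be the north-east quadrant at $o$. The corner move would decrease $E$, so there is
a walk at height $H$ in $Z$ from $p$ to the boundary of $\Omega$.

The part of $Z$ that is not strictly north-east of $p$ is a union of two strips of width at most
$\nu+1$. By Step 3, the walk reaches a tile strictly north-east of $p$ without first going further
than $\rho$ from $p$. By symmetry, the same holds for the north-west.

Start at $z'$. Go north-east when at or to the left of the column of $z'$, and north-west otherwise.
The resulting walk stays within $2\rho$ columns of $z'$ and gains a row at each stage. After
$\ell(4\rho+1)$ stages it contradicts Step 3.
\end{proof}

\begin{lemma}\label{lem:near}
For $\delta\le1/(100N)$ there is $B=B(k,\delta)\ge R_0+2N$ with the following property. If
$A_1\ge B$, $d_0(z)\ge B$ and $d_1(z)\le R_0+2N$, then $|u(z)|\le B$.
\end{lemma}
\begin{proof}
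Put the origin at $z$, and suppose by symmetry that $u(z)>B$. Let $\lambda=C_2/\delta$, where the
integer $C_2$ will depend only on $k$. Start with $r=4(R_0+N)$. While some endpoint is at distance
in $(r/2,\,3\lambda r]$ from $z$, multiply $r$ by $6\lambda$. This happens at most $2k$ times. So $r$
is bounded in terms of $k$ and $\delta$, and we may take $B$ much larger than $\lambda r$.

Let $\Omega$ be the ring with radii $r$ and $\lambda r$. It is clear, and on it $d_1\ge R_0+2$ and
$d_1(f)\ge\|f\|-r$. Hence $\pi(f)\ge\pi(z)+4\delta\|f\|-12\delta r$. By maximality of $z$,
\[
u(f)\le u(z)-4\delta\|f\|+12\delta r .
\]
Take $g$ and $J$ as in Lemma~\ref{lem:unwind}. Add a constant to $g$ so that the minimum of $h-g$ on
$r\le\|f\|\le4r$ is $J$. The function $u$ changes by $O(k)$ per step. The single-valued function
$h_0-g$ changes by at most $2\delta\|f\|+O(kr)$ between any tile of $\Omega$ of norm at most $4r$
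and $f$. Since $h-g=u+(h_0-g)$,
\[
\bigl|(h-g)(f)-(u(f)-u(z))\bigr|\le2\delta\|f\|+O(kr).
\]
Together these give $h-g\le O(kr)-2\delta\|f\|$. This is negative on the outer boundary if $C_2$ is
large, so the unwinding move applies.

The move lowers $u$ by $J$ on the core and by at most $J$ where $h>g$. It changes no other tile. On
all these tiles $u\ge u(z)-O(kr)-2C_2r\ge J$, provided $B$ is large. So $E$ decreases, a
contradiction.
\end{proof}

Choose $A_1=2B$ and $A_0=L+25kB$. Then $\Psi(z)\le\tau+A_0+A_1$ in every case. If $d_0(z)<B$, this
follows from \eqref{eq:border}. Otherwise it follows from Lemma~\ref{lem:far} or
Lemma~\ref{lem:near}, where in the latter case $6\delta d_1(z)\le B$. Consequently
\begin{equation}\label{eq:deep}
|u(f)|\le\tau\qquad\text{whenever }d_0(f)\ge\frac{A_0}{2\delta}\text{ and }
d_1(f)\ge\frac{A_1}{6\delta}.
\end{equation}
The bound $\tau$ depends on neither $\delta$ nor $L$. We may therefore choose $D$ in terms of
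$\tau$, as we do next. We then set $\delta=1/(100\max(N,D))$ and $W=A_0/\delta$.

\subsection{Standardizing the rims}

\begin{proof}[Proof of Theorem B]
Let $Y$ be the set of tiles within $10D$ of an inner block, and put $\tau_1=\tau+2$. By
\eqref{eq:deep}, some solution has $|h-b|\le\tau_1$ on $Y$. Among such solutions, take one with the
fewest tiles of $Y$ at which $h\ne b$.

Let $\nu$ be large in terms of $\tau_1$ and $\mu$. Put $W_1=10(\nu+\mu)$, and choose an odd
$D\ge1000W_1$. We claim that $h(f)=b(f)$ whenever $f$ is within $5D$ of an inner block and $b$ is
constant within distance $W_1$ of $f$. Normalize that constant to $0$. Take $\nu$ consecutive columns
on each side of $f$, and $\nu$ consecutive rows above and below it, each group starting at distance
$\mu$. They determine four $\nu\times\nu$ squares.

Suppose $h\ne0$ on at least a quarter of one square. Then some height $c\ne0$ has density at least
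$1/(8\tau_1)$ there. Lemma~\ref{lem:count} gives a rectangle with corners of height $c$ that
contains at least $(8\tau_1)^{-9}\nu^2/72$ tiles of that height. Apply the window move with its pit.
It leaves $O(\tau_1\mu\nu)$ nonzero tiles in the rectangle. Outside, it changes only tiles within
distance $2\tau_1$, moving them towards $c$. So it preserves $|h-b|\le\tau_1$. For large $\nu$ it
reduces the number of nonzero tiles, a contradiction.

Thus $h=0$ on more than three quarters of each square. Choose one row or column at random from each
of the four groups. With positive probability they bound a rectangle whose corners all have height
$0$. The window move with $\varphi=0$ makes $h(f)=0$ and increases $|h|$ nowhere. By minimality,
$h(f)=0$ already. This proves the claim.

It remains to treat the points where a wall of $b$ meets a rim. Centre a square $Q$ of side about
$D/5$ at such a point. In $Q$ the function $b$ has one straight wall, say horizontal, with value $0$
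below and $1$ above. By the claim, $h=b$ at distance more than $W_1$ from the wall. So each vertical
side of $Q$ has a door near the wall with $h=0$ below it and $h=1$ above it.

Join these two doors by a single wall that coincides with the wall of $b$ in the middle of $Q$. Any
vertical offset is absorbed by a rectangular detour to height $3W_1$, with horizontal segments of
length at least $\mu$. This wall defines a calm function $\varphi$ on $Q$. The window move with
$\varphi$ makes $h=b$ on the part of the rim inside $Q$. It changes no other rim tile, and the moves
at different meeting points affect disjoint regions.

We now have a solution with $h=b$ on every rim. Let $F^-$ be its set of frame edges. The heights on a
rim determine the number of edges on the inner side of each door, so (P1) holds. The parts of the
solution inside the rooms give the matchings in (P2). Every edge of a solution lies on a path to an
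endpoint, so (P3) holds.
\end{proof}

\section{Discussion}

For a fixed number of pairs, the obstructions to solving a solid board lie in a frame whose width
is controlled by the excess. A hardness proof for fixed $k$ would therefore have to use boards of
more than logarithmic excess.

Two ranges of $\delta$ remain. For fixed $\delta<1$ we expect Theorem~\ref{thm:main} to stay true.
Our proof does not reach this range, because the window move needs large areas where the background
is nearly flat. At $\delta=1$ there are boards, such as Aztec diamonds, on which the border forces
edges throughout the interior, and a different method seems necessary.

The constant $K$ comes from Dickson's lemma and is the only constant in the proof that is not
effective. A computable bound in Lemma~\ref{lem:thin} would make the algorithm uniform in $k$.

\appendix

\section{The thinning lemma}\label{app:thin}

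We work on the sphere. Call a non-crossing perfect matching of the ports \emph{good} if it joins all
the pairs. Call a set of non-crossing chords \emph{sufficient} if it joins all the pairs and each
chord has an even number of ports on either side. A good matching is sufficient. A sufficient set
stays sufficient when we add arcs whose new ports come in consecutive pairs.

\paragraph{A small sufficient set.}
An arc between two ports is \emph{trivial} if it cuts off a disc with no endpoint. An innermost
trivial arc has consecutive ports. Pushing it into the given disc yields a smaller system that still
has a good matching. Remove all trivial arcs in this way.

Each remaining arc between ports splits the endpoints into two nonempty sets. These splits do not
cross, so there are at most $4k$ of them. Arcs with the same split are parallel and form a bundle.
Keeping one arc from each bundle gives a system of bounded size. Up to homeomorphisms preserving the
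names of the endpoints, there are finitely many such \emph{types}. The whole system is determined by
its type and the vector of its bundle sizes.

Fix a type and the parities of the bundle sizes, and consider the vectors that admit a good
matching. By Dickson's lemma, every subset of $\mathbb N^d$ has finitely many minimal elements in
the coordinatewise order. Let $K_0$ be the largest number of ports of a minimal vector, over all
types and parities. Our system arises from a minimal one by repeatedly adding two neighbouring
parallel arcs, and then restoring the trivial arcs. So it has a sufficient set using at most $K_0$
ports.

\paragraph{Completing the matching.}
The used ports divide the circle into intervals. In each interval, pair off consecutive ports,
leaving at most one. By the parity condition, each region cut out by the sufficient set contains an
even number of leftover ports. Pair these without crossings inside their regions. The resulting
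matching is good, and at most $K_0$ of its chords join ports that are not consecutive. At most two of
the other chords separate any two given gaps. So $K=K_0+2$ proves Lemma~\ref{lem:thin}. \qed

\section{The two families of boards}\label{app:cor}

Here rows and columns are those of the board itself. Draw each cell as a square, and give each unit
segment of the outline the sign of its cell. Then $\chi(S)$ is the sum of the signs of the segments
belonging to $S$. If $S$ is a cut, these segments are consecutive around the outline.

\paragraph{Corollary~\ref{cor}(a).}
Signs alternate along a side. An even side contributes $0$, and an odd side or a part of a side
contributes at most $1$ in absolute value. Hence $L_\delta(G)\le m+2$ for every $\delta\ge0$.

\paragraph{Corollary~\ref{cor}(b).}
Let $\sigma_i$ be the sign of the top cell of column $i$. The vertical side between the tops of
columns $i$ and $i+1$ contributes $(\sigma_i+\sigma_{i+1})/2$. So the top of the outline between
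columns $i$ and $j$ contributes $2(\sigma_i+\dots+\sigma_j)+O(1)$. The bottom is similar, and the
whole outline sums to $0$.

By Hoeffding's inequality for sampling without replacement, with probability $1-o(1)$ every such sum
over $r$ consecutive columns is $O(\sqrt{r\log w})$. Suppose this holds. A cut running from the top
of the outline to the bottom has at least $w^{2/3}$ edges and charge $O(\sqrt{w\log w})$. Any other
cut that reaches the outline, with ends $r$ columns apart, has at least $r-2$ edges and charge
$O(\sqrt{(r+1)\log w})$. The remaining cuts have charge $0$. For fixed $\delta$ and large $w$, it
follows that $L_\delta(G)=O(\delta^{-1}\log w)$, and Theorem~\ref{thm:main} gives polynomial
time. \qed

\end{document}
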